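# Finite-dimensional simple modules over reflection equation algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saponov attached a module to each Young diagram over the reflection equation algebra of a Hecke symmetry. He conjectured that these modules are simple and that quantum traces generate the centre. We prove both statements for every skew-invertible Hecke symmetry. For the standard $R$-matrix of $GL_n$ we then classify all finite-dimensional simple modules, for every $n$. Throughout, $q$ is not a root of unity.

## 1. Introduction

Fix $q\in\mathbb C^\times$, not a root of unity. Put $z=q-q^{-1}$ and $\mathbb N=\{0,1,\dots\}$, and let $V$ have basis $e_1,\dots,e_n$. The bracket $[\cdot]$ is $1$ for a true statement and $0$ for a false one.

A *Hecke symmetry* is a solution $R\in\operatorname{End}(V\otimes V)$ of the braid relation with $R^2=1+zR$. It is *skew-invertible* if $\operatorname{Tr}_2R_{12}\Psi_{23}=P_{13}$ for some $\Psi$, where $P$ is the flip. Equivalently, $R$ has full rank $n^2$ as a tensor in $\operatorname{End}V\otimes\operatorname{End}V$. The *reflection equation algebra* $\mathcal L$ is generated by the entries of $K=(k_{ab})$, subject to
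$$RK_1RK_1=K_1RK_1R .$$
It is graded by degree. The quantum trace is $\operatorname{Tr}_qX=\operatorname{Tr}(CX)$, where $C=\operatorname{Tr}_2\Psi$. The *standard* symmetry is
$$R(e_a\otimes e_b)=q^{\delta_{ab}}e_b\otimes e_a+z[a<b]\,e_a\otimes e_b .$$

### Previous results

For $R$ of finite rank, Saponov [S] constructed two actions of $\mathcal L$ on $V^{\otimes m}$, called of $B$ type and of $R$ type. Both commute with the Hecke algebra $H_m$, so each yields modules $V_\nu$ for $\nu\vdash m$. He left open whether the $V_\nu$ are simple, whether the $\operatorname{Tr}_qK^i$ generate the centre, and which other simple modules exist.

* **Simplicity.** Gurevich, Pyatov and Saponov [GPS] removed the finite rank assumption from the construction. The Schur–Weyl duality of [GS] asserts that the actions of $\mathcal L$ and $H_m$ commute. Gurevich, Saponov and Zaitsev [GSZ2] computed the eigenvalues of $\operatorname{Tr}_qK^i$ on all $V_\nu$ in finite rank. That 2026 paper records simplicity as known for the standard $R$ and open in general.
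* **The centre.** It is known for the standard $R$ (see [JW]), and the $\mathfrak{gl}_{M|N}$ case is treated in [LLZ]. For general $R$, quantum traces were known to generate a subalgebra of the centre [IP], [GSZ1, Remark 3].
* **Classification for the standard $R$.** The case $n=2$ is known by work of Kulish (see [S, §1]) and Ebrahim [E]. For all $n$, Mudrov [Mu] classified the one-dimensional modules. Moore [Mo], building on [DM], classified the irreducible bounded $*$-representations for $0<q<1$. The related coideal algebras of type AIII are studied in [SW, W].

### New results

**Theorem A.** *Let $R$ be any skew-invertible Hecke symmetry, and take the modules $V_\nu$ of either type. For every $d\ge0$, the action gives a linear isomorphism*
$$\mathcal L_{\le d}\ \xrightarrow{\ \sim\ }\ \bigoplus_{|\nu|\le d}\operatorname{End}V_\nu .$$
*Hence the nonzero $V_\nu$ are simple and pairwise non-isomorphic, their sum is faithful, and the images of $\mathcal L$ and $H_m$ on $V^{\otimes m}$ are mutual commutants. Moreover, the centre of $\mathcal L$ is generated by the elements $\operatorname{Tr}_qK^i$, $i\ge1$.*

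For the second theorem, let $R$ be standard. Order matrix positions componentwise. The *corners* of a matrix are the minimal positions of its nonzero entries. The corners of a module are the minimal $(a,b)$ for which $k_{ab}$ acts nontrivially.

A *pattern* is a pair $(s,\Gamma)$, where $0\le s\le n$ and $\Gamma$ is an antichain of positions, each with exactly one coordinate $\le s$. We require it to be of one of two kinds.

* **Kind I.** For some $1\le r\le\min(s,n-s)$, the set $\Gamma$ consists of the positions $(j',j)$ and $(j,j')$ with $n-r<j\le n$, where $j'=s+n-r+1-j$.
* **Kind II.** No index occurs in two elements of $\Gamma$. Here we put $r=0$.

A complex $n\times n$ matrix $\Lambda$ is *dominant*, with pattern $(s,\Gamma)$, if its nonzero off-diagonal entries are exactly those in $\Gamma$, and there are sequences $(\lambda_j)_{s<j\le n}$ and $(\mu_j)_{n-r<j\le n}$ with
$$\lambda_{j+1}\in q^{2\mathbb N}\lambda_j,\qquad \mu_{j+1}\in q^{2\mathbb N}\mu_j,$$
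such that
$$\begin{aligned}
&\Lambda_{jj}=0 &&(j\le s),\\
&\Lambda_{jj}=\lambda_j &&(s<j\le n-r),\\
&\Lambda_{jj}=\lambda_j+\mu_j,\quad \Lambda_{jj'}\Lambda_{j'j}=-\lambda_j\mu_j &&(j>n-r).
\end{aligned}$$

Call $\Lambda$ *constant* if both sequences can be chosen constant. Mudrov's theorem [Mu], in our ordering of indices, says that the numerical solutions of the reflection equation are exactly the constant dominant matrices. We write $\mathbb C_\chi$ for the one-dimensional module of such a matrix $\chi$.

Call $\Lambda$ *degenerate* if it is of kind II with zero diagonal; it is then constant. Otherwise all $\lambda_j,\mu_j$ are nonzero, and the corners of $\Lambda$ determine its pattern: $\Gamma$ is the set of off-diagonal corners, and $s$ is the size of the largest zero top-left square block.

A pattern gives each index a *level*. Put $\ell(j)=j$ for $j>s$. For $h\le s$, put $\ell(h)=j$ if $(h,j)$ or $(j,h)$ lies in $\Gamma$, and $\ell(h)=n+1$ if there is no such $j$. Then $\Lambda$ is block diagonal for the sets $J_j=\ell^{-1}(j)$.

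Let $\Lambda$ be nondegenerate. A *highest vector of weight $\Lambda$* is a vector $v\neq0$ with
$$k_{ac}v=\Lambda_{ac}v\quad\text{whenever }\ell(a)\le\ell(c).$$
A simple module *has highest weight $\Lambda$* if it contains such a vector and has the same corners as $\Lambda$.

**Theorem B.** *Let $R$ be standard.*

1. *For each nondegenerate dominant $\Lambda$ there is a unique finite-dimensional simple module $M(\Lambda)$ of highest weight $\Lambda$.*
2. *Put $M(\Lambda)=\mathbb C_\Lambda$ for degenerate $\Lambda$. Then $\Lambda\mapsto M(\Lambda)$ is a bijection from dominant matrices to isomorphism classes of finite-dimensional simple modules.*
3. *Every finite-dimensional simple module is a subquotient of $\mathbb C_\chi\otimes V^{\otimes m}$ for some numerical solution $\chi$ and some $m$.*

No unitarity, weight decomposition or invertibility of $K$ is assumed.

The simple modules with $k_{11}\ne0$ are those with $s=0$. For them the proof takes $\chi$ scalar, so they are the rescalings of the $R$ type modules $V_\nu$. Thus the completeness expected in [S, §4.4] holds, up to rescaling, for simple modules on which no generator vanishes. For $n\ge3$ there are also other simple modules of dimension greater than one. An example for $n=3$ is
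$$\Lambda=\begin{pmatrix}0&0&1\\0&\lambda&0\\-q^{2a}\lambda\mu&0&q^{2a}\lambda+\mu\end{pmatrix},\qquad a\ge1,\quad \lambda\mu\ne0,\quad \lambda\ne\mu .$$

The dominance condition resembles column-strictness for finite $W$-algebras [BK], though we do not use that theory. We do not compute the dimensions of the $M(\Lambda)$.

## 2. Tensor modules

A module $M$ is encoded by the operator $K(u\otimes e_c)=\sum_a k_{ac}u\otimes e_a$ on $M\otimes V$. On $M\otimes V^{\otimes m}$, let $T_i$ be $R$ acting on the copies $i,i+1$ of $V$, and put
$$X_1=K,\qquad X_{i+1}=T_iX_iT_i .$$
The reflection equation says $X_1X_2=X_2X_1$. The usual affine braid relations follow: the $X_i$ commute, and $T_j$ commutes with $X_1\cdots X_m$ and with $X_i$ for $i\ne j,j+1$.

In particular, $X_2$ makes $M\otimes V$ a module. We write $W_m(\chi)=\mathbb C_\chi\otimes V^{\otimes m}$; its operator $K$ is $X_{m+1}$. The $R$ type action is $W_m(1)$, where $1$ is the identity matrix.

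## 3. Proof of Theorem A

Put $E_d=\operatorname{End}(V^{\otimes d})$, embedded in $E_{d+1}$ by $Z\mapsto Z\otimes1$.

**Step 1: a common form for the two actions.** In both cases there are a skew-invertible Hecke symmetry $S$, with parameter $q^{\pm1}$, and a basis $Y^{ab}$ of $E_1$, such that $k_{ab}-\delta_{ab}$ acts on $V^{\otimes m}$ as $\Phi_m(Y^{ab})$. Here
$$\Phi_m(Y)=\sum_{j=0}^{m-1}S_j\cdots S_1\,Y\,S_1\cdots S_j .$$

For $B$ type this is the definition [S, Proposition 2], with $S=(R^{-1})^t$. The facts needed are that $R^{-1}$ is skew-invertible and that $B=\operatorname{Tr}_1\Psi$ is invertible. Both hold for every skew-invertible Hecke symmetry [GPS, §2].

For $R$ type, induction gives
$$X_{m+1}=1+z\sum_{i=1}^m T_i\cdots T_{m-1}T_mT_{m-1}\cdots T_i .$$
Reversing the $m$ tensor factors yields the stated form, with $S=R_{21}$ and $zR=\sum Y^{ab}\otimes E_{ab}$.

The operators $\Phi_m(Y)$ commute with the $S_i$. Let $\mathcal C_m=\bigoplus_{\nu\vdash m}\operatorname{End}V_\nu$ be the commutant of the $S_i$. Transposing or reversing factors shows that the commutant of the $T_i$ has the same dimension and the same number of simple factors.

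**Step 2: a spanning property.** For $Z\in E_d$ and $Y\in E_1$, put
$$Z*Y=Z\,S_d\cdots S_1YS_1\cdots S_d\in E_{d+1}.$$
These elements span $E_{d+1}$. Indeed, full tensor rank of $S$ gives $E_dS_dE_d=E_{d+1}$, where products of spaces denote linear spans. Since $E_{d-1}$ commutes with $S_d$, induction gives
$$E_dS_d\cdots S_1E_1=E_dS_d\,(E_{d-1}S_{d-1}\cdots S_1E_1)=E_dS_dE_d=E_{d+1}.$$

**Step 3: surjectivity.** The next operators are analogues of the normally ordered operators in Capelli identities (compare [Z]). For $Z\in E_d$ and $m\ge d$, let
$$\Phi^d_m(Z)=\sum_w S_w\,Z\,S_{w^{-1}},$$
where $w$ runs over the shortest representatives of $\mathfrak S_m/\mathfrak S_{\{d+1,\dots,m\}}$. Put $\Phi_m^d=0$ for $m<d$. Then $\Phi^1_m=\Phi_m$, and
$$\Phi^d_m(Z)\,\Phi_m(Y)=\Phi^d_m\bigl(Z\Phi_d(Y)\bigr)+\Phi^{d+1}_m(Z*Y).\tag{1}$$

To see this, move $\Phi_m(Y)$ to the left of $S_{w^{-1}}$. Its summands with $j<d$ give the first term. Those with $j\ge d$ give the second, because the products $w\,s_j\cdots s_{d+1}$ are exactly the shortest representatives for $d+1$, with lengths adding.

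By (1), Step 2 and induction, for each $Z\in E_d$ a single element of $\mathcal L_{\le d}$ acts as $\Phi^d_m(Z)$ for all $m$. It acts as zero for $m<d$. For $Z\in\mathcal C_d$, it acts on $V^{\otimes d}$ as
$$Z\sum_{w\in\mathfrak S_d}S_wS_{w^{-1}} .$$
The sum is central and invertible in the semisimple Hecke algebra: on a simple module it equals the dimension times the nonzero Schur element [GP, §7.2]. By triangularity, $\mathcal L_{\le d}\to\bigoplus_{m\le d}\mathcal C_m$ is onto.

**Step 4: injectivity.** Consider $\mathbf X=X_1\cdots X_d\in\mathcal L_d\otimes E_d$. By Step 2 with $S=R$, the iterated product $*:E_1^{\otimes d}\to E_d$ is onto, hence bijective. It carries $K\otimes\dots\otimes K$ to $\mathbf X$. So the entries of $\mathbf X$ span $\mathcal L_d$, and
$$\gamma_d:E_d\to\mathcal L_d,\qquad Z\mapsto\operatorname{Tr}(Z\mathbf X)$$
is onto.

Since $\mathbf X$ commutes with $H_d=\langle T_i\rangle$, the map $\gamma_d$ kills $[H_d,E_d]$. Under the trace form this subspace is the orthogonal complement of the commutant. Hence $\dim\mathcal L_d\le\dim\mathcal C_d$. Together with Step 3, this proves the isomorphism and shows that $\ker\gamma_d=[H_d,E_d]$.

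**Step 5: the centre.** The centre is graded and acts by scalars on each $V_\nu$. Its part of degree $\le d$ therefore has dimension at most $\#\{\nu:|\nu|\le d,\ V_\nu\ne0\}$.

We use the following known facts. The operator $C^{\otimes d}$ is invertible and commutes with $H_d$ [GPS, §2]. Put $K_{\bar 1}=K_1$ and $K_{\overline{i+1}}=T_iK_{\bar i}T_i^{-1}$. For $h\in H_d$, the element
$$\operatorname{ch}(h)=\operatorname{Tr}(C^{\otimes d}hK_{\bar1}\cdots K_{\bar d})$$
is central [IP]. It is a polynomial in the $\operatorname{Tr}_qK^i$, by the $q$-Frobenius formula [GS, §4] and the invertibility of the character table of $H_d$.

Now $X_i=K_{\bar i}\,j_i$, where $j_i=T_{i-1}\cdots T_1T_1\cdots T_{i-1}$ commutes with $K_{\bar l}$ for $l>i$. Thus $\gamma_d(C^{\otimes d}h)=\operatorname{ch}(j_1\cdots j_dh)$.

Let $\pi$ run over the nonzero isotypic projectors of $H_d$ on $V^{\otimes d}$. The elements $C^{\otimes d}\pi$ are independent modulo $[H_d,E_d]$, as one sees by pairing them with the elements $(C^{\otimes d})^{-1}\pi'$ of the commutant. So the elements $\gamma_d(C^{\otimes d}\pi)$ are independent. Taken over all degrees they attain the upper bound, and hence span the centre. ∎

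## 4. Relations in the standard algebra

From now on $R$ is standard and modules are finite-dimensional. Put $\sigma^h_{ac}=\sum_{i<h}k_{ai}k_{ic}$. The $(ab,cd)$ entry of $K_1RK_1$ is $q^{\delta_{bd}}k_{ad}k_{bc}+z\delta_{bd}\sigma^b_{ac}$. The defining relations are therefore
$$\begin{aligned}
q^{\delta_{ab}+\delta_{ad}}k_{bd}k_{ac}-q^{\delta_{cb}+\delta_{cd}}k_{ac}k_{bd}
={}&zq^{\delta_{cd}}\delta_{bc}\,\sigma^b_{ad}-zq^{\delta_{ab}}\delta_{ad}\,\sigma^d_{bc}\\
&+z\bigl([c<d]-[a<b]\bigr)\bigl(q^{\delta_{bd}}k_{ad}k_{bc}+z\delta_{bd}\,\sigma^b_{ac}\bigr).
\end{aligned}\tag{2}$$
The action on $M\otimes V$ is
$$\begin{aligned}
k_{bd}(u\otimes e_c)={}&q^{\delta_{bc}+\delta_{dc}}k_{bd}u\otimes e_c+zq^{\delta_{bd}}[c<d]\,k_{bc}u\otimes e_d\\
&+\sum_{a<b}\bigl(zq^{\delta_{cd}}\delta_{bc}k_{ad}+z^2\delta_{bd}[c<d]k_{ac}\bigr)u\otimes e_a .
\end{aligned}\tag{3}$$

Conjugating $K$ by a diagonal matrix is an automorphism. Since $R$ is symmetric, $k_{ab}\mapsto k_{ba}$ is an anti-automorphism. It gives a duality on modules that exchanges rows and columns.

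**Lemma 1.** *For any total order on the generators, the ordered monomials span $\mathcal L$.*

*Proof.* Give $k_{ab}$ the positive weight $2n^2(a+b)-ab$. Take (2) with $(a,c)$ lexicographically greater than $(b,d)$. Each $\sigma$ term has index sum at most $a+b+c+d-2$, so its weight is smaller than that of $k_{ac}k_{bd}$. The term $k_{ad}k_{bc}$ occurs only if $a>b$ and $c<d$, and then its weight is smaller by $(a-b)(d-c)$. So generators commute up to nonzero scalars and terms of lower weight. Induct on the weight. ∎

**Lemma 2.** *Let $x,y,\zeta$ be operators on a finite-dimensional space with*
$$xy-\alpha yx=\zeta,\qquad\zeta x=\beta x\zeta,\qquad\zeta y=\beta^{-1}y\zeta,$$
*where $\alpha,\beta\in q^{\mathbb Z}$ and $\beta\neq1$. Then $\zeta$ is nilpotent.*

*Proof.* Restrict to the image of a high power of $\zeta$. There $\zeta$ is invertible, so $x$ is conjugate to $\beta x$ and hence nilpotent. The identity
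$$x^my-\alpha^myx^m=\Bigl(\sum_{i=0}^{m-1}(\alpha\beta)^i\Bigr)x^{m-1}\zeta$$
shows that $x^m=0$ implies $x^{m-1}=0$. So this image is zero. ∎

**Lemma 3.** *Suppose that $\sigma^h_{ac}=0$ on $M$ for all $a,c$. Then the common kernel of row $h$ of $K$ is a submodule. So is the sum of the images of the entries of column $h$.*

*Proof.* If row $h$ kills $u$, then (2) with $b=h$ expresses $k_{hd}k_{ac}u$ through the vectors $k_{hi}k_{ic}u$ with $i<d$. By induction on $d$, all of them vanish. The second statement is dual. ∎

Suppose that all entries at positions strictly less than $(i,j)$ vanish on a module. Then (2) becomes
$$k_{ij}k_{ac}=q^{\delta_{ci}+\delta_{cj}-\delta_{ai}-\delta_{aj}}\,k_{ac}k_{ij}.\tag{4}$$
The use of such $q$-central elements follows the theory of shapes in [DM].

On a simple module, (4) has three consequences.

* The entry at a corner is invertible, because its kernel is a submodule.
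* If the exponent in (4) is nonzero for some corner $(i,j)$, then $k_{ac}$ is nilpotent.
* Two distinct corners sharing an index are transposes of each other. Indeed, they lie in different rows and columns, and the exponent must vanish. We call such a pair a *double corner*.

**Lemma 4.** *Let $(i,j)$ be an off-diagonal corner of a simple module. If $(a,c)>(i,j)$ and $a\ne c$, then $k_{ac}$ is nilpotent.*

*Proof.* We have $\{a,c\}\neq\{i,j\}$, because $(j,i)$ and $(i,j)$ are incomparable. If the two sets meet, the exponent in (4) is nonzero.

Otherwise put $x=k_{ic}$, $y=k_{aj}$ and $\zeta=zk_{ac}k_{ij}$. Relation (2) gives $xy-yx=\zeta$, $\zeta x=q^{-2}x\zeta$ and $\zeta y=q^2y\zeta$. By Lemma 2, $\zeta$ is nilpotent. Finally, $k_{ij}$ is invertible and commutes with $k_{ac}$. ∎

## 5. The pattern of a simple module

**Proposition 5.** *Let $M$ be simple, and let $\Gamma$ be its set of off-diagonal corners. Either $M\cong\mathbb C_\Lambda$ with $\Lambda$ degenerate dominant, or there is $s<n$ such that:*

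* (a) *$(s,\Gamma)$ is a pattern, and $k_{ac}=0$ for $a,c\le s$;*
* (b) *a row or column with index $\le s$ vanishes unless it contains a corner;*
* (c) *if $s<n-r$, then $k_{s+1,s+1}$ is not nilpotent.*

*Proof.* **Case I: there is a double corner.** Let $s$ be the size of the largest zero top-left square block. Every double corner $(i,j),(j,i)$ with $i<j$ satisfies $i\le s<j$. For $b\le s<a$, relation (2) gives
$$q(k_{ba}k_{ab}-k_{ab}k_{ba})=z(\sigma^b_{aa}-\sigma^a_{bb}).\tag{5}$$

Suppose that $j<n$ and that $j+1$ lies in no double corner. Then row $j+1$ or column $j+1$ contains no corner. The first $i-1$ entries of that row or column vanish, by minimality of $(j,i)$ and $(i,j)$. So $\sigma^i_{j+1,j+1}=0$. For $(b,a)=(i,j+1)$, the right side of (5) is then the invertible operator $-zk_{ij}k_{ji}$. By (4), this contradicts Lemma 2.

Similarly, suppose that $i<s$ and that $i+1$ lies in no double corner. Then $\sigma^j_{i+1,i+1}=0$. For $(b,a)=(i+1,j)$, the right side of (5) is $zk_{ji}k_{ij}$, again a contradiction.

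So the larger indices of the double corners fill an interval $(n-r,n]$, and the smaller ones fill $(s-r,s]$. They are matched in reverse order, since corners form an antichain. Minimality of $(s-r+1,n)$ and of its transpose forces the rows and columns with index $\le s-r$ to vanish. Any further corner thus has both indices in $(s,n-r]$.

If $s<n-r$, maximality of $s$ gives a corner $\le(s+1,s+1)$. It must be $(s+1,s+1)$, and it excludes any other further corner. This proves (a)–(c), with a pattern of kind I.

**Case II: there is no double corner.** Let $s$ be maximal such that $k_{11},\dots,k_{ss}$ are nilpotent. No index $h\le s$ has a corner in both its row and its column.

We prove (b) by induction on the index $h\le s$. By the induction hypothesis, each $i<h$ has a zero row or a zero column. Hence $\sigma^h=0$.

Suppose that row $h$ contains no corner. Each of its nonzero entries lies at a position greater than some corner $(i,j)$ with $i<h$. This corner is off-diagonal, because $k_{ii}$ is nilpotent. By Lemma 4 and the choice of $s$, all entries of row $h$ are nilpotent. By (2), they commute up to powers of $q$. So they have a nonzero common kernel, which is all of $M$ by Lemma 3. Columns are handled by duality. This proves (b), and it shows that $\sigma^h=0$ for all $h\le s+1$.

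*Suppose $s=n$.* Then all diagonal entries and all $\sigma^h$ vanish. Let $(b,d)$ be a maximal position with $k_{bd}\neq0$, if there is one. Since $[c<d]-[a<b]=[a\ge b]-[c\ge d]$, relation (2) becomes
$$(q^{\delta_{ab}+\delta_{ad}}-z\delta_{ab})\,k_{bd}k_{ac}=(q^{\delta_{cb}+\delta_{cd}}-z\delta_{cd})\,k_{ac}k_{bd}.$$
Both coefficients are nonzero, so $k_{bd}$ is invertible. By Lemma 4, $(b,d)$ is a corner. Hence every nonzero entry is at a corner. These entries commute by (4), so $M=\mathbb C_\Lambda$. The matrix $\Lambda$ is degenerate dominant, with the pattern given by its largest zero top-left square block.

*Suppose $s<n$,* and put $p=s+1$. Then (c) holds by the choice of $s$. Assume that a corner $(i,j)$ has $i,j\le s$; it is off-diagonal. For $x=k_{ip}$ and $y=k_{pj}$, relation (2) and $\sigma^p=0$ give
$$qxy-yx=zk_{pp}k_{ij},\qquad k_{pp}x=xk_{pp},\qquad k_{pp}y=yk_{pp}.$$
By (4) and Lemma 2, $k_{pp}k_{ij}$ is nilpotent. Then so is $k_{pp}$, a contradiction.

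Thus the top-left $s\times s$ block vanishes. Since $k_{pp}\ne0$, no off-diagonal corner has both indices $>s$. This proves (a), with a pattern of kind II. ∎

## 6. Two adjacent blocks

The next lemma is the source of the dominance condition.

Consider the standard algebra on an ordered index set $I\cup\{N\}$ or $\{o\}\cup I\cup\{N\}$, where $o<I<N$ and $I$ is $\{1\}$ or $\{1,2\}$. Let $M$ be a module. If $o$ is present, assume that $k_{oa}=k_{ao}=0$ on $M$ for all $a<N$. Put
$$x_a=k_{aN},\qquad y_a=k_{Na}\quad(a\in I),\qquad D=k_{NN},\qquad G=k_{No}k_{oN},$$
with $G=0$ if $o$ is absent.

**Lemma 6.** *Assume that all sufficiently long products of the $y_a$ vanish. Let $v\neq0$ satisfy*
$$x_av=0,\qquad k_{ab}v=A_{ab}v\quad(a,b\in I),\qquad Dv=D_0v,\qquad Gv=G_0v .$$
*If $|I|=2$, assume also that $A_{11}=0$ and $A_{12}A_{21}\ne0$. Put $P(X)=X^2-D_0X-G_0$. Then, counting multiplicities, the eigenvalues $\xi$ of $A$ can be matched injectively with roots $\eta$ of $P$ so that $\eta\in q^{2\mathbb N}\xi$.*

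*Proof.* Put $U=\mathbb C^I$, and let $K'$ be the $I\times I$ block, acting on $M\otimes U$. Define $x:M\to M\otimes U$ and $y:M\otimes U\to M$ by
$$xu=\sum_a x_au\otimes e_a,\qquad y(u\otimes e_a)=y_au .$$
In (2), set the indicated indices equal to $N$ and take the others in $I$. This gives
$$\begin{aligned}
K'(y\otimes1)&=(y\otimes1)R(K'\otimes1)R &&(a=N),\\
q\,xy&=(y\otimes1)R(x\otimes1)-z(K'^2-DK'-G) &&(a=d=N),\\
y(y\otimes1)R&=q\,y(y\otimes1) &&(a=b=N),\\
Dy&=y(D-q^{-1}zK') &&(a=b=d=N).
\end{aligned}\tag{6}$$
Also $Gy=q^{-2}yG$, by (4).

On $U^{\otimes m}$, define $T_i$ and $X_i$ as in §2, with $X_1=A$. Define $Y_m:U^{\otimes m}\to M$ by $Y_0(1)=v$ and $Y_m=y(Y_{m-1}\otimes1)$. The relations above give
$$\begin{gathered}
Y_mT_i=qY_m,\qquad K'(Y_{m-1}\otimes1)=(Y_{m-1}\otimes1)X_m,\\
DY_m=Y_m\Bigl(D_0-q^{-1}z\sum_{i\le m}X_i\Bigr),\qquad GY_m=q^{-2m}G_0Y_m .
\end{gathered}$$

Let $\mathrm{Sym}^m\subset U^{\otimes m}$ be the subspace on which every $T_i$ equals $q$, and put $g_m=\sum_{i=0}^{m-1}q^{-2i}$. We claim that
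$$xY_m=-zq^{-1}g_m\,(Y_{m-1}\otimes1)\,P(X_m)\quad\text{on }\mathrm{Sym}^m .\tag{7}$$

For $m=1$ this is the second relation in (6). For $m>1$, that relation and induction show that $xY_m=-zq^{-1}(Y_{m-1}\otimes1)\,Q$ on $\mathrm{Sym}^m$, where
$$Q=q^{-1}g_{m-1}T_{m-1}P(X_{m-1})+X_m^2-D_0X_m+q^{-1}z\sum_{i<m}X_iX_m-q^{-2(m-1)}G_0 .$$
Write $\equiv$ for equality after restricting to $\mathrm{Sym}^m$ and composing with $Y_{m-1}\otimes1$. From $X_i=T_i^{-1}X_{i+1}T_i^{-1}$ and $T_i^{-1}=T_i-z$ we obtain
$$\begin{gathered}
\sum_{i<m}X_iX_m\equiv g_{m-1}X_{m-1}X_m,\\
T_{m-1}P(X_{m-1})\equiv q^{-1}(X_m^2-D_0X_m)-zX_{m-1}X_m-qG_0 .
\end{gathered}$$
The mixed terms in $Q$ cancel. Since $g_m=1+q^{-2}g_{m-1}=g_{m-1}+q^{-2(m-1)}$, we get $Q\equiv g_mP(X_m)$. This proves (7).

Choose $m\ge1$ with $Y_m=0$. Since $P(X_m)\mathrm{Sym}^m\subset \mathrm{Sym}^{m-1}\otimes U$ and $g_i\neq0$ for $i\ge1$, iterating (7) gives
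$$P(X_1)\cdots P(X_m)\,\mathrm{Sym}^m=0.\tag{8}$$

*Every eigenvalue $\xi$ has a partner.* There is $0\ne w\in \mathrm{Sym}^m$ with $X_1w=\xi w$. This is clear for $|I|=1$. For $|I|=2$, the space $\mathrm{Sym}^m$ has dimension $m+1$, and $X_1-\xi$ maps it into the $m$-dimensional space $(A-\xi)U\otimes \mathrm{Sym}^{m-1}$. Now $X_iw=q^{2i-2}\xi w$, so by (8) the polynomial $P$ has a root in $q^{2\mathbb N}\xi$. This settles the case $|I|=1$.

*For $|I|=2$, every root has a partner.* Let $A$ have eigenvalues $\xi_1,\xi_2$. By (3), on $W_1(A)$ we have
$$k_{11}=0,\qquad k_{12}=qA_{12},\qquad k_{21}=qA_{21},\qquad k_{22}=A_{22}+qzA .$$
So the composition factors of $W_1(A)$ are given by matrices of the same form as $A$, with eigenvalues $\{q^2\xi_1,\xi_2\}$ and $\{\xi_1,q^2\xi_2\}$. By iteration, all eigenvalues of all $X_i$ lie in $q^{2\mathbb N}\xi_1\cup q^{2\mathbb N}\xi_2$.

Write $P=(X-\eta_1)(X-\eta_2)$. Each $X_i$ raises the number of factors $e_2$ by at most one. Its raising part sends $e_2^{\otimes(i-1)}\otimes e_1\otimes w$ to $q^{i-1}A_{21}\,e_2^{\otimes i}\otimes w$. Hence $e_2^{\otimes m}$ has a nonzero coefficient in $\prod_i(X_i-\eta_1)\,e_1^{\otimes m}$. By (8), $\prod_i(X_i-\eta_2)$ is not invertible, so $\eta_2$ is an eigenvalue of some $X_i$. The same holds for $\eta_1$.

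Finally, a bipartite graph on $2+2$ vertices with no isolated vertex has a perfect matching. ∎

## 7. Every simple module has a dominant highest weight

Let $M$ be simple and satisfy (a)–(c) of Proposition 5. Let $K^{(j)}$ be the submatrix of $K$ on the indices of level $\ge j$. We construct subspaces
$$M=M_s\supset M_{s+1}\supset\dots\supset M_n$$
such that $K^{(j+1)}$ makes $M_j$ a simple module over the standard algebra of the corresponding size.

### The inductive step

Assume that $M_{j-1}$ has been constructed, and that $K^{(j)}$ has on $M_{j-1}$ a corner with index set $J_j$. We verify this assumption below.

Grade the algebra of $K^{(j)}$ by $\deg k_{ac}=[a\in J_j]-[c\in J_j]$. By (4) and simplicity, the eigenspaces of the corner entry give a compatible $\mathbb Z$-grading of $M_{j-1}$. Let $M_j$ be the top component, and let $\pi_j:M_{j-1}\to M_j$ be the projection.

The entries $k_{ac}$ with $a\in J_j$ and $c\notin J_j$ kill $M_j$. So the terms indexed by $J_j$ drop out of the sums $\sigma$ in the relations for $K^{(j+1)}$. Thus $K^{(j+1)}$ satisfies the reflection equation on $M_j$.

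The space $M_j$ is simple over the degree zero subalgebra. By Lemma 1, this subalgebra acts on $M_j$ through products of entries of $K^{(j+1)}$ and of the $J_j\times J_j$ block.

The entries of that block are central in this action. Each entry other than $k_{jj}$ is zero or lies at a corner, so (4) applies. For $a,c\notin J_j$, relation (2) for $K^{(j)}$ gives
$$k_{jj}k_{ac}-k_{ac}k_{jj}=z([c<j]-[a<j])(qk_{aj}k_{jc}+z\sigma^j_{ac}).$$
Here $k_{jc}$ kills $M_j$. All indices of $K^{(j)}$ smaller than $j$ are $\le s$, so $\sigma^j_{ac}=0$ if $a<j$ or $c<j$. The commutator therefore vanishes on $M_j$.

By Schur's lemma, the block acts on $M_j$ by scalars $\Lambda_{ac}$, and $M_j$ is simple over $K^{(j+1)}$.

### Existence of the corner, and dominance

If $|J_j|=2$, an element of $\Gamma$ supplies the corner, since its entry stays invertible on $M_{j-1}$. If $J_j=\{j\}$, then $j\le n-r$, and all entries of $K^{(j)}$ at positions less than $(j,j)$ vanish by (a) and (b). We then need only $k_{jj}\ne0$ on $M_{j-1}$. For $j=s+1$ this is (c). For larger $j$ it follows from the next two claims, which use only the preceding steps of the construction.

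**Claim 1.** *If $p=s+1\le n-r$, then $\Lambda_{pp}\neq0$.*

If $J_p=\{p\}$, then $k_{pp}$ is invertible. Otherwise the pattern has kind II, $J_p=\{i,p\}$, and $\sigma^p=0$. Suppose that $\Lambda_{pp}=0$.

If $(i,p)\in\Gamma$, then column $i$ vanishes, so row $p$ kills $M_p$. If $(p,i)\in\Gamma$, then row $i$ vanishes, so column $p$ maps $M$ into $\ker\pi_p$. In both cases Lemma 3 gives $k_{pp}=0$ on $M$, contradicting (c).

**Claim 2.** *If $s+1<j\le n-r$, then every eigenvalue $D_0$ of $k_{jj}$ on $M_{j-1}$ lies in $q^{2\mathbb N}\Lambda_{j-1,j-1}$, and is therefore nonzero.*

For $a,c\in\{j-1,j\}$ and $h\le s$ we have $k_{ah}k_{hc}=0$. In kind II this follows from (b). In kind I we have $k_{hc}=0$, because $c\le n-r$. So the submatrix on $\{j-1,j\}$ satisfies the reflection equation on $M_{j-2}$.

Apply Lemma 6 to an eigenvector of $k_{jj}$ in $M_{j-1}$. The operator $y$ is nilpotent, since it lowers the grading of $M_{j-2}$. Here $P=X(X-D_0)$, and $\Lambda_{j-1,j-1}\ne0$ by Claim 1 and induction. The claim follows.

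The construction therefore runs to the end. Since $K^{(n+1)}=0$, the space $M_n$ is a line $\mathbb Cv$. Let $\Lambda$ be the block diagonal matrix formed from the scalars found above, with zero block on $J_{n+1}$. Its off-diagonal support is $\Gamma$, and it has the same corners as $M$.

It remains to check dominance for $j>n-r$ with $j>s+1$. The submatrix on $J_{j-1}\cup J_j$ satisfies the reflection equation on $M_{j-2}$. Indeed, any other index $h<j$ of $K^{(j-1)}$ has level $>j$, so $k_{hc}=0$ for $c\le j$. Apply Lemma 6 to $v$, with $I=J_{j-1}$, $o=j'$ and $N=j$. The $y_a$ lower the grading of $M_{j-2}$, and $P$ is the characteristic polynomial of the $J_j$ block of $\Lambda$. The lemma lets us label the eigenvalues of the successive blocks as $\lambda_j,\mu_j$ with the required ratios.

Thus $\Lambda$ is nondegenerate dominant, and $M$ has highest weight $\Lambda$.

### Uniqueness

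The composite $\pi_n\cdots\pi_{s+1}$ gives a linear form $f$ on $M$ with $f(v)=1$ and
$$f\circ k_{ac}=\Lambda_{ac}f\quad\text{whenever }\ell(a)\ge\ell(c).$$
In Lemma 1, put the generators with $\ell(a)>\ell(c)$ on the left and those with $\ell(a)<\ell(c)$ on the right. This shows that $\Lambda$ determines the function $u\mapsto f(uv)$ on $\mathcal L$. Since $M$ is simple, the annihilator of $v$ is $\{u:f(\mathcal Luv)=0\}$. So $\Lambda$ determines $M$.

Conversely, suppose that $M$ also has highest weight $\Lambda'$, with highest vector $v'$. The patterns agree, because the corners do. If $f(v')=0$, the same ordering gives $f(\mathcal Lv')=0$, which is impossible. Evaluating $f(k_{ac}v')$ for $\ell(a)=\ell(c)$ now gives $\Lambda'=\Lambda$.

Finally, a degenerate $\mathbb C_\Lambda$ has zero diagonal and no double corner. So it has no nondegenerate highest weight.

## 8. Every dominant matrix occurs

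Let $\chi$ be a constant nondegenerate dominant matrix, with parameters $\lambda$ and, in kind I, $\mu$. Put $t=n-s$.

By (3), the module $W_m(\chi)$ has the same corners as $\chi$. The entry at a corner $(b,d)$ acts on a basis tensor by the scalar
$$\chi_{bd}\,q^{\#b+\#d},\tag{9}$$
where $\#b$ counts the factors $e_b$. These entries are invertible, so every nonzero subquotient has the same corners too.

**Lemma 7.** *The module $W_t(\chi)$ contains a submodule $\mathbb C_{\chi'}$, where $\chi'$ is constant with the same pattern and with parameters $q^2\lambda,\mu$.*

*Proof.* By §2, the space
$$F=\{w\in V^{\otimes t}:\ X_1w=\lambda w,\ \ T_iw=-q^{-1}w\text{ for all }i<t\}$$
is a submodule. We first show that it is a line.

Let $\bigwedge$ be the algebra generated by the dual basis $\varepsilon_a$, with relations $\varepsilon_a^2=0$ and $\varepsilon_b\varepsilon_a=-q\varepsilon_a\varepsilon_b$ for $a<b$. Then $F^*$ is the degree $t$ part of the quotient of $\bigwedge$ by the right ideal generated by the rows of $\lambda-\chi$.

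Each of the $t$ blocks $J_{s+1},\dots,J_n$ of $\chi$ has eigenvalue $\lambda$. So the row space of $\lambda-\chi$ is spanned by its first $s$ rows, which are independent. Row $h$ is
$$f_h=\lambda\varepsilon_h-\chi_{hj}\varepsilon_j\quad\text{if }(h,j)\in\Gamma,$$
and it is $\lambda\varepsilon_h$ if there is no such $j$. In the second case the normal element $\varepsilon_h$ is simply deleted. In the first case $f_h\varepsilon_j=\lambda\varepsilon_h\varepsilon_j$, so monomials containing both $\varepsilon_h$ and $\varepsilon_j$ vanish in the quotient.

The quotient is multigraded by levels. In degree $t$, only monomials with one index from each of $J_{s+1},\dots,J_n$ survive. Write them in order of increasing level. Their span in $\bigwedge$ is then $\bigotimes_j U_j$, where $U_j$ is spanned by the undeleted $\varepsilon_a$ with $a\in J_j$.

Let $(h,j)\in\Gamma$. By the antichain condition, every undeleted index of level $<j$ lies strictly between $h$ and $j$. So moving $f_h$ past the $i=j-s-1$ earlier factors turns it into the fixed vector
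$$(-q)^{-i}\lambda\varepsilon_h-(-q)^{i}\chi_{hj}\varepsilon_j\in U_j .$$
Thus the relations remove exactly one line from each two-dimensional factor $U_j$. Hence $\dim F=1$, and $F$ is supported on tensors with one index from each of $J_{s+1},\dots,J_n$.

So $F=\mathbb C_{\chi'}$ for a numerical solution $\chi'$. By Mudrov's theorem and the equality of corners, $\chi'$ is constant with the same pattern. Let $\lambda',\mu'$ be its parameters.

Put $\tau=\sum_aq^{2(a-n)}k_{aa}$. Summing (3) shows that $\tau$ acts on $M\otimes V$ as $\tau\otimes1+(q^2-1)K$. On $F$ we have $X_i=q^{2-2i}\lambda$. With $g_m=\sum_{i=0}^{m-1}q^{-2i}$ as before, this gives
$$\lambda'g_t+\mu'g_r=\lambda g_t+\mu g_r+(q^2-1)\lambda g_t=q^2\lambda g_t+\mu g_r .\tag{10}$$

In kind II we have $g_r=0$, so $\lambda'=q^2\lambda$. In kind I, (9) gives $\lambda'\mu'=q^2\lambda\mu$. If $r=t$, this and (10) give $\{\lambda',\mu'\}=\{q^2\lambda,\mu\}$. If $r<t$, then (9) for the corner $(s+1,s+1)$ gives $\lambda'=q^2\lambda$, and hence $\mu'=\mu$. ∎

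**Lemma 8.** *Let $(\lambda_j)$ and $(\mu_j)$ be sequences as in the definition of dominance, for the pattern of $\chi$, with terms in $q^{2\mathbb N}\lambda$ and $q^{2\mathbb N}\mu$ respectively. Then some $W_m(\chi)$ contains a highest vector whose weight is dominant with this pattern and these sequences.*

*Proof.* Induct on $t$. Lemma 7 gives $W_m(\chi')\subset W_{t+m}(\chi)$, so we may assume that $\lambda=\lambda_{s+1}$. If $r=t$, the parameters $\lambda$ and $\mu$ play symmetric roles, so we may also assume that $\mu=\mu_{s+1}$. The block of $\chi$ on $J=J_{s+1}$ now has the required eigenvalues. If $t=1$, take $m=0$.

For $t>1$, let $V''$ and $\chi''$ be obtained by deleting the indices in $J$. We claim that the subspace $(V'')^{\otimes m}\subset W_m(\chi)$ has two properties:

* for $b\in J$ and every $d$, the generator $k_{bd}$ acts on it as the scalar $\chi_{bd}$;
* for $b,d\notin J$, the generator $k_{bd}$ acts on it as in $W_m(\chi'')$.

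Both follow from (3), with $c\notin J$, by induction on $m$. Let $b\in J$. Then $k_{bc}u=0$ and $\delta_{bc}=0$. The $z^2$ term requires $a,c<b\le s+1$, so $k_{ac}=0$. Only the first term remains, and $\chi_{bd}\neq0$ forces $d\in J$, so its power of $q$ is $1$. Now let $b,d\notin J$. Then the terms with $a\in J$ vanish by the first property, and what remains is (3) for the smaller index set.

By induction, some $W_m(\chi'')$ contains a highest vector for the remaining sequences. The two properties show that it is the required vector in $W_m(\chi)$. ∎

**Proof of Theorem B.** Let $\Lambda$ be nondegenerate dominant. Choose a constant $\chi$ with the same pattern, whose parameters are the first terms of the sequences of $\Lambda$. Lemma 8 gives a highest vector $v\in W_m(\chi)$ whose weight has the pattern and the sequences of $\Lambda$.

Any two such weights are conjugate by a diagonal matrix $\Delta$. Since $R$ commutes with $\Delta\otimes\Delta$, twisting $W_m(\chi)$ by $K\mapsto\Delta K\Delta^{-1}$ gives $W_m(\Delta\chi\Delta^{-1})$. So we may assume that $v$ has weight exactly $\Lambda$.

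Any simple quotient of $\mathcal Lv$ contains a nonzero image of $v$. It has the corners of $\chi$, which are those of $\Lambda$. It is therefore a finite-dimensional simple module of highest weight $\Lambda$, and a subquotient of $W_m(\chi)$.

Uniqueness, and the bijectivity of $\Lambda\mapsto M(\Lambda)$, follow from Proposition 5 and §7. For degenerate $\Lambda$, assertion 3 holds with $m=0$. ∎
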